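\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Phase Transition in the Northeast Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{northeast model}, a spin on $\Z^2$ is refreshed by a
$p$-coin at rate one, provided that the spins immediately to its south
and west are both $1$. Kordzakhia and Lalley found all of its ergodic,
translation invariant, stationary measures, and showed that the product
Bernoulli-$p$ measure is mixing above a threshold $p_c$ determined by
oriented percolation. We derive both results from one application of the
Cauchy--Schwarz inequality to the time of the first refresh at a site.
The proof uses no ergodic theorem, spectral theory, or entropy. It also
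shows that for all $p\ge p_c$, the critical point included, equilibrium
is approached with error $o(t^{-1/2})$ from almost every initial
configuration. A separate section gives a brief proof of the known
exponential decay of correlations for $p>p_c$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{northeast model} is a facilitated, or kinetically constrained,
spin system with configuration space $\{0,1\}^{\Z^2}$; see \cite{HT} for
a survey of such systems. Call $x-(1,0)$ and $x-(0,1)$ the
\emph{parents} of the site $x$. While both parents have spin $1$, the
spin at $x$ is replaced at rate one by a fresh Bernoulli-$p$ variable.
Otherwise it does not move. We write $\xi_t$ for the configuration at
time $t$, $P^\sigma$ and $E^\sigma$ for probability and expectation when
$\xi_0=\sigma$, and $S_tf(\sigma)=E^\sigma f(\xi_t)$. The product
Bernoulli-$p$ measure is $\nu_p$, so that $\nu_0$ is the point mass at
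the zero configuration. A function is \emph{local} if it depends on
finitely many spins.

A \emph{southwest path} is a sequence of sites, each a parent of the one
before. An infinite southwest path of $0$s can never change, and this
links the model to oriented site percolation. Let $\beta_c$ be the
critical parameter of the latter, and put $p_c=1-\beta_c$. Then
\begin{equation}\label{eq:perc}
 \nu_p\{\text{there is an infinite southwest path of $0$s}\}=0
 \quad\Longleftrightarrow\quad p\ge p_c .
\end{equation}
For $p\neq p_c$ this is the definition of $\beta_c$. For $p=p_c$ it is
the theorem that critical oriented percolation dies out
\cite{BG90,BG94}. That theorem is needed only at the endpoint, where
every proof of Theorem~\ref{thm:1} must rely on it.

As in \cite{KL}, ergodicity refers to time. A stationary measure $\mu$
is \emph{ergodic} if the process with initial law $\mu$ is ergodic under
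time shifts. It is \emph{mixing} if
$\int f\,S_tg\,d\mu\to\int f\,d\mu\int g\,d\mu$ for all
$f,g\in L^2(\mu)$; mixing implies ergodicity. Our purpose is to give a
simpler proof of the main theorem of Kordzakhia and Lalley \cite{KL}.

\begin{theorem}\label{thm:1}
The set of ergodic, translation invariant, stationary measures of the
northeast model is $\{\nu_0\}$ if $p<p_c$, and $\{\nu_0,\nu_p\}$ if
$p\ge p_c$. In the second case $\nu_p$ is mixing.
\end{theorem}

We shall deduce both the classification and the mixing from the
following statement, in which $\mu$ need be neither ergodic nor
translation invariant.

\begin{theorem}\label{thm:2}
Let $p>0$, and let $\mu$ be a stationary measure under which there is
almost surely no infinite southwest path of $0$s. Then $\mu=\nu_p$, and
for $\mu$-almost every $\sigma$ and every local function $f$,
\begin{equation}\label{eq:conv}
 E^\sigma f(\xi_t)=\int f\,d\nu_p+o(t^{-1/2})
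 \qquad\text{as } t\to\infty .
\end{equation}
\end{theorem}

By \eqref{eq:perc}, this applies to $\mu=\nu_p$ for every $p\ge p_c$.
Taking $f$ to be the indicator of a cylinder set gives Theorem~2 of
\cite{KL}, with a rate of convergence added.

The proof in \cite{KL} shows in two different ways that every spin is
eventually refreshed: by Birkhoff's theorem for the classification, and
by following an infinite sequence of eventually frozen sites for the
mixing. Convergence then comes from an induction over finite sets of
sites. Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} obtain
mixing from the Dirichlet form, path comparisons and spectral theory.
Their argument covers general constraints, but it does not classify
stationary measures, and the convergence it gives is in $L^2(\nu_p)$.
Martinelli, Shapira and Toninelli \cite{MST} study stationary measures by
Holley's entropy method and bootstrap percolation, and note that their
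treatment of the east model can be applied to the northeast model.

We keep two known ideas, and prove both in the form needed: a spin
regenerates when it is refreshed (Lemma~\ref{lem:regen}, after
\cite{KL}), and a finite cluster of $0$s can be removed from the
southwest (Lemma~\ref{lem:start}, a standard device, used in
\cite{CMRT}). The simplification is that everything else is replaced by
Proposition~\ref{prop:key}, an inequality with a four-line proof that
holds for \emph{every} stationary measure. It is a quantitative
recurrence statement in the spirit of Kac \cite{Kac}. Chleboun \cite{Ch}
also applies Cauchy--Schwarz to the process killed at the first refresh
of a site, but in finite volume and with the spectral gap as an input.

Kordzakhia and Lalley also state that correlations decay exponentially
when $p>2/3$. They conjectured the same for all $p>p_c$, and this was
proved in \cite{CMRT}. So that all three theorems of \cite{KL} are
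covered, we include a proof. It is a condensed version of an argument of
Martinelli and Toninelli \cite{MT}, and is not used for
Theorems~\ref{thm:1} and~\ref{thm:2}.

\begin{theorem}\label{thm:3}
For each $p>p_c$ there is $\alpha>0$ such that for all local $f,g$ with
values in $[0,1]$ and all $t\geq0$,
\[
 \Bigl|\int g\,S_tf\,d\nu_p-\int f\,d\nu_p\int g\,d\nu_p\Bigr|
 \le e^{-\alpha t}.
\]
\end{theorem}

Section~\ref{sec:con} recalls the construction of the process and the
regeneration property. Theorems~\ref{thm:1} and~\ref{thm:2} are proved
in Section~\ref{sec:erg}, and Theorem~\ref{thm:3} in
Section~\ref{sec:exp}. We assume $p>0$, except for one remark in the
proof of Theorem~\ref{thm:1}.

\section{Construction}\label{sec:con}

\subsection{Clocks and Coins}\label{ssec:clocks}
Give each site a rate-one Poisson clock and a sequence of Bernoulli-$p$
coins, one for each ring, all independent. A ring at $x$ is a
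\emph{reset} if both parents of $x$ have spin $1$ just before it. At a
reset, the spin at $x$ takes the value of the corresponding coin.

To compute the spin at $x$ at time $t$ one looks at the parents of $x$
at the rings of $x$, and so on backward. This recursion follows
\emph{chains}: sequences of rings, at decreasing times in $[0,t]$, along
a southwest path from $x$. The expected number of chains of $n$ rings is
$2^{n-1}t^n/n!$, which is summable, so the recursion terminates almost
surely. Two facts follow.
\begin{enumerate}
\item[(a)] The coins at $x$ affect neither the reset times at $x$ nor
the spin at any site $y\ne x$ with $y_1+y_2\le x_1+x_2$. Indeed, the
recursion moves only to the south and west.
\item[(b)] The sites of an infinite southwest path of $0$s are never
reset. Indeed, a reset at one of them requires an earlier reset at the
next, and hence an infinite chain.
\end{enumerate}

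Let $c_x$ be the indicator that both parents of $x$ have spin $1$. Let
$\pi_x$ average the spin at $x$ under $\nu_p$, and put $D_x=I-\pi_x$. The
process is Markov, with generator $\mathcal Lf=-\sum_xc_xD_xf$ on the
core of local functions \cite[Ch.~I]{Lig}. Since $c_x$ does not involve
the spin at $x$, we have $\int c_xD_xf\,d\nu_p=0$. Thus $\nu_p$ is
stationary.

\subsection{Regeneration}
Let $\tau_x\le\infty$ be the time of the first reset at $x$. For a finite
nonempty set $A$ of sites, put
\[
 \chi_A(\sigma)=\prod_{y\in A}(\sigma(y)-p).
\]
Every local function $f$ is a constant plus a finite linear combination
of the $\chi_A$. The constant is $\int f\,d\nu_p$, because each $\chi_A$
has mean zero.

\begin{lemma}\label{lem:regen}
If $x$ maximizes $x_1+x_2$ over $A$, then
$|E^\sigma\chi_A(\xi_t)|\le P^\sigma\{\tau_x>t\}$ for all $\sigma$ and
$t$.
\end{lemma}

\begin{proof}
Condition on all the clocks and on all coins other than those at $x$. By
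(a), this determines the reset times at $x$ and the spins in
$A\setminus\{x\}$. On $\{\tau_x\le t\}$, the spin $\xi_t(x)$ equals the
coin of the last reset at $x$ up to time $t$, and this coin is still
Bernoulli-$p$. So $\chi_A(\xi_t)$ has conditional mean zero on that
event. On its complement, use $|\chi_A|\le1$.
\end{proof}

\section{Stationary Measures, Ergodicity, and Mixing}\label{sec:erg}

\subsection{The Time of the First Reset}
Fix a site $x$ and write $u_t(\sigma)=P^\sigma\{\tau_x>t\}$.

\begin{lemma}\label{lem:start}
If $\sigma$ has no infinite southwest path of $0$s, then
$u_1(\sigma)<1$.
\end{lemma}

\begin{proof}
Let $C$ consist of $x$ and of all sites on southwest paths of $0$s that
start at a parent of $x$. By K\"onig's lemma $C$ is finite. Any parent of
a site of $C$ either lies in $C$ or has spin $1$. With positive
probability, during $[0,1]$ the parents outside $C$ do not ring, while
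each site of $C$ rings exactly once, after its parents in $C$, with coin
$1$. All of these rings are then resets, including the one at $x$.
\end{proof}

Under a stationary measure, a positive chance of a reset is enough to
force one.

\begin{proposition}\label{prop:key}
For every stationary measure $\mu$,
\[
 \int(1-u_1)\sum_{n=1}^\infty u_n^2\,d\mu\le1 .
\]
\end{proposition}

\begin{proof}
By the Markov property at time $1$ and the Cauchy--Schwarz inequality,
\[
 u_{n+1}(\sigma)^2
 =\bigl(E^\sigma[\mathbf 1\{\tau_x>1\}\,u_n(\xi_1)]\bigr)^2
 \le u_1(\sigma)\,E^\sigma[u_n(\xi_1)^2].
\]
Multiply by $2-u_1$, use $u_1(2-u_1)\le1$, and integrate against $\mu$.
Stationarity gives
\[
 \int(1-u_1)\,u_{n+1}^2\,d\mu\le\int u_n^2\,d\mu-\int u_{n+1}^2\,d\mu .
\]
Now sum over $n\ge0$.
\end{proof}

\subsection{Convergence to Equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:start} and Proposition~\ref{prop:key},
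$\sum_nu_n(\sigma)^2<\infty$ for $\mu$-almost every $\sigma$ and every
site $x$. Since $u_t$ is nonincreasing in $t$, it follows that
$u_t(\sigma)=o(t^{-1/2})$. Lemma~\ref{lem:regen} now gives
\eqref{eq:conv} for each $\chi_A$, and hence for every local $f$.
Integrating \eqref{eq:conv} against the stationary measure $\mu$, we get
$\int f\,d\mu=\int f\,d\nu_p$ by bounded convergence. Thus $\mu=\nu_p$.
\end{proof}

\subsection{Ergodic, Translation Invariant Measures}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\mu$ be ergodic, translation invariant and stationary. Let $Z_x$ be
the set of configurations in which an infinite southwest path of $0$s
starts at $x$. By (b),
$\mathbf 1_{Z_x}(\xi_t)\ge\mathbf 1_{Z_x}(\xi_0)$, and by stationarity
the two sides are almost surely equal. Ergodicity therefore makes
$\mu(Z_x)$ either $0$ or $1$, and by translation invariance the value
does not depend on $x$. If it is $1$, then all spins are $0$ and
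$\mu=\nu_0$. If it is $0$, then $\mu=\nu_p$ by Theorem~\ref{thm:2}, and
so $p\ge p_c$ by \eqref{eq:perc}.

Conversely, $\nu_0$ is stationary and ergodic, because the zero
configuration never changes. If $p\ge p_c$, then \eqref{eq:conv} holds
for $\mu=\nu_p$. By bounded convergence,
$\int g\,S_tf\,d\nu_p\to\int f\,d\nu_p\int g\,d\nu_p$ for local $f$ and
$g$. Local functions are dense in $L^2(\nu_p)$ and $S_t$ is a
contraction there, so $\nu_p$ is mixing, and in particular ergodic.

Finally, if $p=0$ then spins can only decrease, so a stationary process
is constant in time. An ergodic, translation invariant $\mu$ is then a
point mass at a constant configuration, and of the two only $\nu_0$ is
stationary.
\end{proof}

\section{Exponential Decay of Correlations}\label{sec:exp}

We prove Theorem~\ref{thm:3} by the variance decomposition of
\cite[Sec.~2]{MT}, which becomes short when written in the basis
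$\chi_A$. The case $p=1$ is trivial, so let $p_c<p<1$. Write $\|\cdot\|$
for the norm of $L^2(\nu_p)$, and $\pi_B$ for the operator that averages
all spins in $B$.

For $\ell\ge1$, let $Q_x=x+\{-\ell,\dots,0\}^2$ and $N=(\ell+1)^2$. Let
$b_x$ be the indicator that a southwest path of $\ell$ sites with spin
$0$ starts at a parent of $x$. It depends only on the spins in
$Q_x\setminus\{x\}$. Its mean $\theta$ decays exponentially in $\ell$.
For $p>1/2$, which covers the range considered in \cite{KL}, this follows
from the union bound $\theta\le(2-2p)^\ell$. For general $p>p_c$ it is
the exponential decay of the cluster radius in subcritical oriented
percolation \cite{AB,Men}. Fix $\ell$ so that $\theta N\le1/4$.

\begin{lemma}\label{lem:poinc}
If $f$ is local and $\int f\,d\nu_p=0$, then
$\|f\|^2\le4\sum_x\|(1-b_x)D_xf\|^2$.
\end{lemma}

\begin{proof}
Expand $f$ in the functions $\chi_A$, which are orthogonal. The operator
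$\pi_B$ deletes the terms with $A\cap B\ne\emptyset$, and $D_x$ deletes
those with $x\notin A$. Order the sites lexicographically, and let $H_x$
be the set of sites before $x$; it contains $Q_x\setminus\{x\}$. Sorting
the sets $A$ by their first site gives
$\|f\|^2=\sum_x\|\pi_{H_x}D_xf\|^2$. Put
$g_x=\pi_{H_x\setminus Q_x}D_xf$. Then
\[
 \pi_{H_x}D_xf=\pi_{H_x}\bigl((1-b_x)D_xf\bigr)+\pi_{H_x}(b_xg_x),
\]
and by Cauchy--Schwarz the last term has squared norm at most
$\theta\|g_x\|^2$. The term indexed by $A$ survives in $g_x$ only if the
first site of $A$ lies in $Q_x$, and this happens for $N$ sites $x$.
Hence $\sum_x\|g_x\|^2\le N\|f\|^2$, and
\[
 \|f\|^2\le2\sum_x\|(1-b_x)D_xf\|^2+2\theta N\|f\|^2 .
\]
Since $2\theta N\le1/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $Q_x'$ be the set of sites of $Q_x$ with both parents in $Q_x$. We
claim that there is a constant $K<\infty$ such that for all $x$ and all
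local $f$,
\begin{equation}\label{eq:compare}
 \|(1-b_x)D_xf\|^2\le K\sum_{y\in Q_x'}\|c_yD_yf\|^2 .
\end{equation}
By translation invariance we may fix $x$. By conditioning on the spins
outside $Q_x$, we may assume that $f$ depends only on those in $Q_x$.
Both sides are then nonnegative quadratic forms on a fixed
finite-dimensional space, so it suffices to show that the left side
vanishes whenever the right side does.

If the right side vanishes, then $f$ is unchanged by every allowed flip
in $Q_x'$. If $b_x(\sigma)=0$, the set $C$ in the proof of
Lemma~\ref{lem:start} lies in $Q_x'$. Flip the $0$s of $C\setminus\{x\}$
to $1$, parents first; then flip the spin at $x$; then undo the earlier
flips in reverse order. Every step is allowed, and the net effect is to
flip the spin at $x$ alone. So $D_xf(\sigma)=0$, which proves
\eqref{eq:compare}.

Lemma~\ref{lem:poinc} and \eqref{eq:compare} give, for local $f$ of mean
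zero,
\[
 \|f\|^2\le4KN\sum_y\|c_yD_yf\|^2=-4KN\int f\,\mathcal Lf\,d\nu_p .
\]
Since the local functions form a core, the inequality between the outer
terms extends to $S_tf$. Differentiating $\|S_tf\|^2$ now yields
$\|S_tf\|\le e^{-\alpha t}\|f\|$ with $\alpha=1/(4KN)$. The theorem
follows on centering $f$ and applying Cauchy--Schwarz.
\end{proof}

\end{document}
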